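# Minimax regret for drifting linear bandits with changing action sets and unknown drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $d$-dimensional linear bandit whose parameter travels a total distance $P$ in $T$ rounds. A dynamic-regret lower bound of order $d^{2/3}P^{1/3}T^{2/3}$ has been known since 2019. We give an algorithm with regret $\tilde O(d\sqrt T+d^{2/3}P^{1/3}T^{2/3})$ for every oblivious sequence of action sets, without knowledge of $P$. The same algorithm is minimax optimal, up to logarithms, for the number of switches and for every $p$-variation with $p\le2$. For adaptively chosen action sets, we attain the optimal rate when $P$ is known, and show that adapting to unknown $P$ is impossible. The main tool is the smoothness-penalized least squares method that Araya, Karlé and Tyagi used for dynamic ranking, with the path Laplacian replaced by its square root.

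## 1. Problem and results

### Model

Unknown vectors $\theta_1,\dots,\theta_T$ in the Euclidean unit ball of $\mathbb R^d$ are fixed in advance. In round $t$ the learner sees a nonempty compact subset $A_t$ of the unit ball, plays $X_t\in A_t$, and observes $Y_t=\langle X_t,\theta_t\rangle+\eta_t$. Given the past and $X_t$, the noise $\eta_t$ is centered and 1-sub-Gaussian. The dynamic regret is
$$R_T=\sum_{t=1}^T\big(v_t-\langle X_t,\theta_t\rangle\big),\qquad v_t=\max_{x\in A_t}\langle x,\theta_t\rangle .$$

In an *adaptive* environment, $A_t$ may depend on past actions and rewards. In an *oblivious* environment, the sets $A_t$ are arbitrary but fixed in advance, and the conditional law of $Y_t$ depends only on $(t,X_t)$.

For an interval $I$ of rounds and $p\in[0,2]$, define
$$V_p(I)=\max_{t_0<t_1<\dots<t_r\text{ in }I}\ \sum_{i=1}^r\|\theta_{t_i}-\theta_{t_{i-1}}\|^p\qquad(0^0:=0),$$
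and write $V_p=V_p([T])$. Thus $P=V_1$ is the path length and $S=V_0$ is the number of switches.

### Previous results

Cheung, Simchi-Levi and Zhu [7] proved the lower bound $\Omega(d^{2/3}P^{1/3}T^{2/3})$. Matching upper bounds were announced in 2019–2020 for sliding-window, weighted and restarted least squares. The proofs shared a gap, and the repaired bounds scale as $P^{1/4}T^{3/4}$ [21]. The table lists the best bounds we know of, omitting logarithms and the stationary term.

| Source | Action sets | Needs $P$? | Regret |
|---|---|---|---|
| Restarted adversarial algorithm [7, Remark 4] | fixed | yes | $d^{2/3}P^{1/3}T^{2/3}$ |
| Wei and Luo [19] | fixed | no | $\min\{dP^{1/3}T^{2/3},\ d\sqrt{ST}\}$ |
| Wang, Zhao and Zhou [18] | changing | no | $d^{3/4}P^{1/4}T^{3/4}$, plus a $T^{3/4}$ tuning term |
| Hu, Yao, Zhang and Zhou [11] | adaptive | yes | $d^{5/6}P^{1/3}T^{2/3}$ |
| Hu et al. [11] | oblivious, $K$ arms | yes | $d^{1/2}P^{1/3}T^{2/3}$ |
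| **Theorem 1** | oblivious | **no** | $\min\{d^{2/3}P^{1/3}T^{2/3},\ d\sqrt{ST}\}$ |
| **Theorem 1** | oblivious, $K$ arms | **no** | $\min\{d^{1/3}P^{1/3}T^{2/3},\ \sqrt{dST}\}$ |
| **Theorem 2** | adaptive | yes | $d^{2/3}P^{1/3}T^{2/3}$ |

For changing sets and unknown $P$, even the optimal dependence on $P$ and $T$ was open. The available tuning method, bandit-over-bandit [7], costs order $T^{3/4}$. The parameter-free contextual algorithm of [6] counts changes in the context distribution as non-stationarity, so it does not cover arbitrary action sets.

### New results

Fix $\delta\in(0,1)$ and put
$$H=\lfloor\log_2T\rfloor+1,\qquad \Lambda=4\ln(2T/\delta)\ge H.$$
We treat two cases together:

- In the **general case**, $\kappa=d^2$.
- In the **finite case**, the environment is oblivious, $|A_t|\le K$ for a known $K\ge2$, and $\kappa=d\ln(2K)$.

Call an interval $I$ **quiet** if $V_2(I)\le\kappa/|I|$. Singletons are quiet, and so are subintervals of quiet intervals. The letter $c$ denotes positive universal constants.

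**Theorem 1 (unknown drift).** There is an algorithm, depending only on $d,\kappa,T,\delta$, with the following guarantee in every oblivious environment. With probability at least $1-\delta$, for every partition of $[T]$ into quiet intervals $I_1,\dots,I_N$,
$$R_T\le c\Lambda^3\sum_{i=1}^N\sqrt{\kappa|I_i|}.\tag{1}$$
On the same event, simultaneously for all $p\in[0,2]$,
$$R_T\le c\Lambda^3\Big(\sqrt{\kappa T}+\big(\kappa V_pT^{p+1}\big)^{1/(p+2)}\Big).\tag{2}$$

The choices $p=1$ and $p=0$ give the entries in the table.

**Theorem 2 (adaptive sets, known drift).** Given $\bar P\ge P$, there is an algorithm that in every adaptive environment satisfies, with probability at least $1-\delta$,
$$R_T\le c\Lambda^2\big(d\sqrt T+d^{2/3}\bar P^{1/3}T^{2/3}\big).$$

**Theorem 3 (adaptive sets, unknown drift).** Let $d=1$ and $0<R_0\le T/8$. Suppose an algorithm has expected regret at most $R_0$ in every adaptive environment with constant $\theta_t$. Then it has expected regret at least $T/32$ in some adaptive environment with $S\le8R_0$ and $P\le 8R_0$.

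Hence, against adaptive sets, no algorithm has regret $o(T)$ whenever $P=o(T)$. The action sets in Theorem 1 must be oblivious, and the budget in Theorem 2 must be known.

The standard block construction [5, 7] shows that (2) is optimal for every $p$.

**Proposition 4.** Let $A_t$ be the unit ball and $\kappa_0=d^2$, or let $A_t$ be the standard basis and $\kappa_0=d\ge2$. Let the noise be $N(0,1)$, and let $T\ge2\kappa_0$, $p\in[0,2]$ and $\nu\ge0$. For every algorithm there is a path with $V_p\le\nu$ and
$$\mathbb ER_T\ge c\min\Big\{T,\ \sqrt{\kappa_0T}+(\kappa_0\nu T^{p+1})^{1/(p+2)}\Big\}.$$

So Theorem 1 is minimax optimal in the general case up to powers of $\Lambda$. It is also optimal in the finite case for $K\ge d$, up to powers of $\Lambda$ and $\ln K$. We do not claim optimality for $K<d$.

### Method and credit

Araya, Karlé and Tyagi [2] estimate a whole parameter path at once, by least squares with a path-Laplacian penalty in time. They bound the bias by smoothness and the variance through the explicit spectrum of the path graph. We use this idea with the square root of the Laplacian. The resulting prediction error due to drift carries **no factor of $d$** (Lemma 7). Treating drift as misspecification, as in [11], costs a factor $\sqrt d$, which is unavoidable for general misspecification [14].

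To adapt to unknown drift, we interleave learners at all time scales and compare their confidence intervals for $v_t$ *in the same round*. The test of Wei and Luo [19] compares values across rounds, which relies on a fixed action set.

Several other ideas are borrowed:

- Kernels in time appear in full-information learning in [10, 12].
- Layered elimination comes from [3, 8], and its use against unknown bias from [17].
- Randomly scheduled replays come from [4, 6, 19].
- Zhang [20] randomly separates learning rounds from testing rounds in adversarial multi-armed bandits.
- Theorem 3 is in the spirit of the impossibility result for adaptive losses in [16].

Li et al. [15] recently obtained the optimal dimension dependence for full-information exp-concave dynamic regret. Combining their learner with the reduction in [9] appears to give another route to an in-expectation form of Theorem 2. That route tunes exploration using $P$, so it does not give Theorem 1.

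## 2. The square root of the path Laplacian

Let $m=2^k\le T$. The Laplacian $\Delta$ of the path on $m$ vertices has eigenvalues $\mu_j=4\sin^2(\pi j/2m)$ for $0\le j<m$. Its orthonormal eigenvectors are $\phi_0\equiv m^{-1/2}$ and
$$\phi_j(t)=\sqrt{2/m}\,\cos\big(\pi j(t-\tfrac12)/m\big).$$
For $j\ge1$ we have $2j/m\le\sqrt{\mu_j}\le2$.

For a path $z=(z_1,\dots,z_m)$ in $\mathbb R^d$, write $\bar z=\frac1m\sum_tz_t$ and $\hat z_j=\sum_t\phi_j(t)z_t$. Define the energy
$$\mathcal E(z)=z^\top(\Delta^{1/2}\otimes I_d)z=\sum_{j\ge1}\sqrt{\mu_j}\,\|\hat z_j\|^2 .$$

**Lemma 5.**

(a) For every $t$, $\ \sum_{j\ge1}\phi_j(t)^2/\sqrt{\mu_j}\le H$.

(b) $\mathcal E(z)\le4HV$, where $V=\max_{t_0<\dots<t_r}\sum_i\|z_{t_i}-z_{t_{i-1}}\|^2$.

*Proof.* The sum in (a) is at most $\sum_{j=1}^{m-1}1/j\le k\le H$.

For (b), put $z_t=z_m$ for $t>m$. Splitting $t$ into residue classes modulo $i$ gives
$$\sum_{t=1}^m\|z_{t+i}-z_t\|^2\le iV .$$
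Fix $h\in\{1,2,4,\dots,m/2\}$ and let $u_t=\frac1h\sum_{i=0}^{h-1}z_{t+i}$. By Parseval's identity and convexity,
$$\sum_j\|\hat z_j-\hat u_j\|^2=\sum_t\|z_t-u_t\|^2\le \frac{hV}2 .$$
Since $u_{t+1}-u_t=(z_{t+h}-z_t)/h$, we also have
$$\sum_j\mu_j\|\hat u_j\|^2=\sum_{t<m}\|u_{t+1}-u_t\|^2\le\frac Vh .$$
If $1\le h\sqrt{\mu_j}\le2$, then
$$\sqrt{\mu_j}\,\|\hat z_j\|^2\le\frac4h\|\hat z_j-\hat u_j\|^2+2h\mu_j\|\hat u_j\|^2 .$$
These indices $j$ therefore contribute at most $4V$ to $\mathcal E(z)$. The $k$ values of $h$ cover every $j\ge1$. ∎

Part (b) is a discrete form of the classical embedding of paths of bounded 2-variation into a Besov space of smoothness $1/2$. The square root matters: with $\Delta$ itself, the sum in (a) would be of order $m$.

## 3. A learner with dimension-free drift error

The learner $\mathcal L(m)$ runs for at most $m=2^k\le T$ rounds, numbered from 1 in this section. Set
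$$\beta=3\sqrt{\Lambda\kappa/d},\qquad\varepsilon_s=2^{-s},\qquad\rho_s=4H\beta^2/\varepsilon_s^2 .$$

**Estimators.** Each layer $s\in\{1,\dots,H\}$ keeps a set $D_s$ of observations $(i,x_i,y_i)$, initially empty. It fits the path
$$z^s=\arg\min_{z\in(\mathbb R^d)^m}\ \sum_{(i,x_i,y_i)\in D_s}\big(y_i-\langle x_i,z_i\rangle\big)^2+\|\bar z\|^2+\rho_s\,\mathcal E(z).$$
This is ridge regression in the coordinates
$$w_s(z)=\Big(\bar z,\ \big(\rho_s^{1/2}\mu_j^{1/4}\hat z_j\big)_{j\ge1}\Big),\qquad \psi_s(t,x)=\Big(x,\ \big(\rho_s^{-1/2}\mu_j^{-1/4}\phi_j(t)\,x\big)_{j\ge1}\Big).$$
Indeed, $\langle\psi_s(t,x),w_s(z)\rangle=\langle x,z_t\rangle$ and $\|w_s(z)\|^2=\|\bar z\|^2+\rho_s\mathcal E(z)$.

Write $\psi_i=\psi_s(i,x_i)$ and $G_s=I+\sum_{D_s}\psi_i\psi_i^\top$. In round $t$, the prediction and its width are
$$f_s(x)=\langle x,z^s_t\rangle=\psi_s(t,x)^\top G_s^{-1}\sum_{D_s}\psi_iy_i,\qquad\sigma_s(x)=\|\psi_s(t,x)\|_{G_s^{-1}} .$$

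**Round $t$.** Start with $A^1=A_t$. For $s=1,\dots,H$:

1. If $\max_{A^s}\sigma_s>\varepsilon_s/\beta$, *stop at layer $s$* and recommend a maximizer $x_t$.
2. Otherwise *pass layer $s$*. Set $M_s=\max_{A^s}f_s$ and $A^{s+1}=\{x\in A^s:f_s(x)\ge M_s-2\varepsilon_s\}$.

If all layers are passed, stop at layer $H+1$ and recommend some $x_t\in A^{H+1}$. All choices follow a fixed measurable rule.

Let $r$ be the number of layers passed, and put $M_0=0$. The learner also outputs an accuracy $a_t=\varepsilon_r$ and a value estimate $\hat v_t$, equal to $M_r$ clipped to $[-1,1]$.

A round is **fed** if $x_t$ is played and its reward is given to the learner. In a fed round with $r<H$, the observation is added to $D_{r+1}$. Otherwise nothing is stored.

For finite action sets, all of this takes time polynomial in $d,K,T$. For general sets it requires maximizing linear and convex quadratic functions over the sets $A^s$, and we make no efficiency claim.

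**Lemma 6.** Whatever the rewards, $\ln\det G_s\le2dH$ at all times, and
$$\sum_{t\text{ fed}}a_t^2\le145\Lambda^3\kappa .$$

*Proof.* Let $N=|D_s|$. The Gram matrix of the $\psi_i$ is $\Gamma_0+\Gamma_1$, where $\Gamma_0$ is the Gram matrix of the $x_i$ and $\Gamma_1\succeq0$. By Lemma 5(a), $\operatorname{tr}\Gamma_1\le NH/\rho_s$. Concavity of $\ln\det$ gives
$$\ln\det G_s\le\ln\det(I+\Gamma_0)+\operatorname{tr}\Gamma_1\le dH+\frac{N\varepsilon_s^2}{4\beta^2}.$$
Here we used $\ln\det(I+\Gamma_0)\le d\ln(1+m)\le dH$.

Each observation added to $D_s$ multiplies $\det G_s$ by $1+\sigma_s(x_t)^2>1+\varepsilon_s^2/\beta^2$. Hence $\ln\det G_s\ge N\varepsilon_s^2/(2\beta^2)$. The two bounds give $N\varepsilon_s^2\le4dH\beta^2$, and then $\ln\det G_s\le2dH$.

A round stopping at layer $s\le H$ has $a_t=2\varepsilon_s$. All other rounds have $a_t=2^{-H}<1/T$. Therefore
$$\sum_{t\text{ fed}}a_t^2\le16dH^2\beta^2+1\le145\Lambda^3\kappa.\qquad∎$$

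**Seeds.** In an oblivious environment, the reward of $x$ in round $t$ can be written as $F_t(x,\xi)$ with $\xi$ uniform on $[0,1]$. Take independent uniform seeds $\xi_{t,s}$ for $1\le s\le H+1$. We generate the reward of a recommendation made at layer $s$ from $\xi_{t,s}$. The layer and action are chosen before any seed of round $t$ is read, so this does not change the law of the interaction.

**Lemma 7.** Suppose that all rounds are fed, or that the environment is oblivious and the fed rounds are selected by independent coins. With probability at least $1-THe^{-\Lambda}$, the following holds in every round $t$, fed or not. Both $v_t$ and $\langle x_t,\theta_t\rangle$ lie within distance
$$3a_t+8H^2\sqrt{V_2([1,t])}$$
of $\hat v_t$.

*Proof.* **Noise.** We first show that, with the stated probability, for all $t$, $s$ and $x\in A_t$,
$$\Big|\psi_s(t,x)^\top G_s^{-1}\sum_{D_s}\psi_i\eta_i\Big|\le(\beta-1)\,\sigma_s(x).\tag{3}$$
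Note that $\beta-1\ge2\sqrt{\Lambda\kappa/d}$.

In the general case we use the self-normalized inequality [1, Theorem 1]. It applies to predictable vectors $\psi_i$ and conditionally 1-sub-Gaussian $\eta_i$, with $G=I+\sum\psi_i\psi_i^\top$. It states that with probability at least $1-e^{-\Lambda}$, at all times,
$$\Big\|\sum\psi_i\eta_i\Big\|_{G^{-1}}^2\le\ln\det G+2\Lambda .$$
For each layer the right side is at most $4d\Lambda$, by Lemma 6. Cauchy–Schwarz and a union bound over layers give (3).

In the finite case, fix $s$. Condition on the feeding coins and on all seeds of layers below $s$. The rewards in $D_s$ are used only after layer $s$ is passed. So, by induction on $t$, the sets $D_1,\dots,D_{s-1}$ and the times and actions in $D_s$ are now deterministic.

The noises in $D_s$ remain independent and 1-sub-Gaussian. The expression inside the absolute value in (3) is therefore sub-Gaussian with variance proxy
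$$\psi_s(t,x)^\top G_s^{-1}(G_s-I)G_s^{-1}\psi_s(t,x)\le\sigma_s(x)^2.$$
Thus (3) fails for a given $(t,s,x)$ with probability at most $2e^{-2\Lambda\ln(2K)}\le e^{-\Lambda}/K$. A union bound proves (3).

**Drift.** Assume (3), fix $t$, and put $b=4H\sqrt{V_2([1,t])}$. Let $z_i=\theta_{\min(i,t)}$ and $w=w_s(z)$. By Lemma 5(b),
$$\|w\|\le1+\sqrt{4\rho_sHV_2([1,t])}=1+\beta b/\varepsilon_s .$$
Every stored observation satisfies $y_i=\langle\psi_i,w\rangle+\eta_i$. Hence
$$f_s(x)-\langle x,\theta_t\rangle=\psi_s(t,x)^\top G_s^{-1}\Big(\sum_{D_s}\psi_i\eta_i-w\Big).$$
Since $G_s\succeq I$, this is at most $(\beta-1+\|w\|)\sigma_s(x)$ in absolute value. So whenever layer $s$ is passed,
$$|f_s(x)-\langle x,\theta_t\rangle|\le\varepsilon_s+b\qquad\text{for all }x\in A^s.\tag{4}$$

**Elimination.** Let $v^s=\max_{x\in A^s}\langle x,\theta_t\rangle$. If layer $s$ is passed, then $v^{s+1}\ge v^s-2b$. This is clear if a maximizer $x^*$ survives. Otherwise $M_s>f_s(x^*)+2\varepsilon_s$. The maximizer of $f_s$ survives, and by (4) its mean reward is at least $M_s-\varepsilon_s-b\ge v^s-2b$.

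Suppose $r\ge1$ layers are passed. Then $x_t\in A^{r+1}$, and (4) gives
$$M_r-3\varepsilon_r-b\le\langle x_t,\theta_t\rangle\le v_t\le M_r+\varepsilon_r+(2r-1)b.$$
Both middle terms lie in $[-1,1]$, so clipping $M_r$ does not increase its distance to them. This proves the claim for $r\ge1$. For $r=0$ it is trivial, because $a_t=1$. ∎

### Proof of Theorem 2

Take $\kappa=d^2$, restart $\mathcal L(m)$ every $m$ rounds, and feed every round. The conclusion of Lemma 7 holds for all runs with probability at least $1-T^2He^{-\Lambda}\ge1-\delta$.

By Lemmas 6 and 7, Cauchy–Schwarz and $\sqrt{V_2(I)}\le V_1(I)$, a run on an interval $I$ has regret at most
$$6d\sqrt{145\Lambda^3m}+16H^2mV_1(I).$$
There are at most $2T/m$ runs, so $R_T\le c\Lambda^2(dT/\sqrt m+m\bar P)$.

Let $m$ be the largest power of two not exceeding $\min\{T,(dT/\bar P)^{2/3}\}$. This gives the stated bound. If that minimum is below 1, the theorem follows from $R_T\le2T$. ∎

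## 4. Unknown drift: proof of Theorem 1

### 4.1 The algorithm

A copy of $\mathcal L(|J|)$ running on an interval $J$ gives, in each round $t\in J$, a recommendation $x_t^J$ and a **bracket**
$$[L_t^J,U_t^J]=\hat v_t\pm\big(3a_t+8H^2\sqrt{\kappa/|J|}\big).$$
Write $W_t^J=U_t^J-L_t^J$ for its width.

Time is divided into *epochs*. An epoch consists of consecutive *blocks* of planned lengths $1,2,4,\dots$. It ends when an alarm is raised or round $T$ is completed. After an alarm, a new epoch starts in the next round.

The dyadic subintervals of a block $B$ of planned length $n$ are $B$ itself and the intervals obtained by repeated halving. At the start of $B$, declare each dyadic subinterval $J$ **active**, independently, with probability
$$\pi_J=\sqrt{|J|/n}.$$
In particular $B$ is active. Each active $J$ runs a fresh copy of $\mathcal L(|J|)$ during $J$.

In round $t$ of the block:

1. Every active $J\ni t$ computes its recommendation and bracket.
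2. Draw $Z_t$ uniformly from $\{0,\dots,H-1\}$. If some active $J\ni t$ has length $2^{Z_t}$, set $J_t=J$, play $x_t^J$, and feed that copy only. Otherwise set $J_t=B$, play $x_t^B$, and **feed no copy**.
3. Raise an alarm if either of the following holds:
   - **(A)** the brackets of the active intervals containing $t$ have no common point;
   - **(B)** $\sum_{u=\min B}^t\big(L_u^{J_u}-Y_u\big)>\sqrt{2n\Lambda}$.

An epoch that enters a block of planned length $n$ has at least $n$ rounds. So $n\le T$, and an epoch has at most $H$ blocks.

### 4.2 A good event

Let $\mathcal J$ be the family of intervals that start in $[T]$ and have length $2^k$ with $k<H$. Then $|\mathcal J|=TH$. Rounds after $T$ are ignored throughout.

Draw the following independently in advance: all $Z_t$, all seeds, and separate activation coins for each potential block $B\in\mathcal J$.

For each $J\in\mathcal J$, define a *virtual run* of $\mathcal L(|J|)$ on $J$. It is fed exactly when $2^{Z_t}=|J|$, with rewards generated from the seeds. By step 2, every copy actually run coincides with its virtual run until its block ends. From now on, $x^J_t,L_t^J,U_t^J$ refer to virtual runs.

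The virtual runs are functions of the $Z_t$ and the seeds alone. **They are therefore independent of the activation coins.** This is the essential use of obliviousness.

Fix a potential block $B$. Call a proper dyadic subinterval $J$ of $B$ with $J\subseteq[T]$ **revealing** if $L_t^J>U_t^B$ for some $t\in J$. Put
$$C=124\Lambda^2\sqrt\kappa .$$

**Lemma 8.** With probability at least $1-\delta$, all of the following hold.

(i) For all $J\in\mathcal J$ and $t\in J$ with $V_2([\min J,t])\le\kappa/|J|$,
$$L_t^J\le\langle x_t^J,\theta_t\rangle\le v_t\le U_t^J .$$

(ii) For all $J\in\mathcal J$, $\ \sum_{t\in J}W_t^J\le C\sqrt{|J|}$.

(iii) For every block of planned length $n$, $\ \sum_{J\text{ active}}\sqrt{|J|}\le3\Lambda\sqrt n$.

(iv) For every block that is run, with planned length $n$ and last played round $\tau$,
$$\sum_{J\text{ revealing},\ \max J<\tau}\sqrt{|J|}\le\Lambda\sqrt n .$$

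(v) For every interval $I\subseteq[T]$, the actual noise satisfies $\big|\sum_{t\in I}\eta_t\big|\le\sqrt{2|I|\Lambda}$.

*Proof.* (i) By Lemma 7, this fails with probability at most $T^2H^2e^{-\Lambda}$.

(ii) Fix $J$. The accuracy $a_t\in(0,1]$ is determined before $Z_t$ is read. Hence
$$\mathbb E\big[e^{-a_t^2\mathbf 1\{t\text{ fed}\}}\mid\text{past}\big]=1-\frac{1-e^{-a_t^2}}H\le e^{-a_t^2/(2H)} .$$
Apply Markov's inequality to the resulting supermartingale, and then Lemma 6. With probability at least $1-e^{-\Lambda}$,
$$\sum_{t\in J}a_t^2\le2H\Big(\sum_{t\text{ fed}}a_t^2+\Lambda\Big)\le292\Lambda^4\kappa .$$
Cauchy–Schwarz then gives $\sum_{t\in J}W_t^J\le(6\cdot18+16)\Lambda^2\sqrt{\kappa|J|}=C\sqrt{|J|}$.

(iii) Fix a potential block, and let $\zeta=\sum_{J\text{ active}}\pi_J$. Each dyadic length contributes 1 to $\sum_J\pi_J^2$, so this sum is at most $H$. Thus
$$\mathbb Ee^{\zeta}\le\exp\Big(\sum_J\pi_J(e^{\pi_J}-1)\Big)\le e^{2H}.$$
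So $\zeta\le2H+\Lambda\le3\Lambda$ with probability at least $1-e^{-\Lambda}$.

(iv) Fix a potential block. Condition on the $Z_t$ and the seeds, which fixes its revealing intervals. Let $t^*$ be the first $t$ for which
$$\sum_{J\text{ revealing},\ \max J\le t}\pi_J>\Lambda .$$
If there is no such $t$, there is nothing to prove. Otherwise, the probability that none of the intervals in the sum at $t^*$ is active is $\prod(1-\pi_J)\le e^{-\Lambda}$. If one is active and the block is run, test (A) ensures $\tau\le t^*$. Then (iv) holds by minimality of $t^*$.

(v) For a fixed $I$, this fails with probability at most $2e^{-\Lambda}$, by the sub-Gaussian martingale bound.

The total failure probability is at most $(T^2H^2+3TH+2T^2)e^{-\Lambda}\le6T^4e^{-\Lambda}\le\delta$. ∎

The rest of the proof is deterministic. Assume (i)–(v), and fix any partition of $[T]$ into quiet intervals $I_1,\dots,I_N$.

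### 4.3 There are no false alarms

**Lemma 9.** Each $I_i$ meets at most two epochs.

*Proof.* Otherwise $I_i$ contains a whole epoch $E$ that ends with an alarm. Its last block has planned length $n\le|E|\le|I_i|$. For each played round $t$ of that block and each active $J\ni t$,
$$V_2([\min J,t])\le V_2(I_i)\le\kappa/|I_i|\le\kappa/|J|.$$
By (i), all these brackets contain $v_t$, so test (A) does not fire. Also by (i), $L_t^{J_t}-Y_t\le-\eta_t$. So test (B) does not fire, by (v). This is a contradiction. ∎

### 4.4 Regret before an alarm

**Lemma 10.** Let $B$ be a block of planned length $n$, and let $Q=[\min B,\tau]$ be its played rounds. The regret on $Q$ is at most
$$5C\Lambda\sqrt n+7C\sum_i\sqrt{|I_i\cap Q|}.$$

*Proof.* Round $\tau$ costs at most 2. No alarm is raised in $Q'=Q\setminus\{\tau\}$. For $t\in Q'$, write
$$v_t-\langle X_t,\theta_t\rangle=(v_t-U_t^B)+(U_t^B-L_t^{J_t})+(L_t^{J_t}-Y_t)+\eta_t .\tag{5}$$

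By test (B) and by (v), the last two terms sum over $Q'$ to at most $2\sqrt{2n\Lambda}$.

By test (A), the brackets in round $t$ share a point. So the second term is at most $\sum_{J\ni t\text{ active}}W_t^J$. By (ii) and (iii), its sum over $Q'$ is at most $3C\Lambda\sqrt n$.

For the first term, put $g(J)=\sum_{t\in J}(v_t-U_t^B)$. We claim that every quiet dyadic $J\subseteq Q'$ satisfies
$$g(J)\le C\sqrt{|J|}+C\sum_{J'\subseteq J\text{ revealing}}\sqrt{|J'|}.\tag{6}$$
We argue by induction on $|J|$.

- If $|J|=1$, then $g(J)\le2\le C$, because $U_t^B\ge-1$.
- If $J$ is not revealing, then $U_t^B\ge L_t^J$ throughout $J$. Since $J$ is quiet, (i) gives $v_t\le U_t^J$. So $g(J)\le\sum_{t\in J}W_t^J\le C\sqrt{|J|}$, by (ii).
- If $J$ is revealing and $|J|\ge2$, apply (6) to its two halves, which are quiet. Their leading terms total $\sqrt2\,C\sqrt{|J|}$. This is covered by the leading term for $J$ together with the summand $J'=J$.

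Each interval $I_i\cap Q'$ is a disjoint union of dyadic subintervals of $B$, with at most two of each length. All of them are quiet. The square roots of their lengths sum to at most
$$\frac2{1-2^{-1/2}}\sqrt{|I_i\cap Q|}\le7\sqrt{|I_i\cap Q|}.$$
Sum (6) over these intervals and over $i$. Each revealing interval is counted at most once, and those counted end before $\tau$. By (iv),
$$g(Q')\le7C\sum_i\sqrt{|I_i\cap Q|}+C\Lambda\sqrt n .$$
Adding the four terms of (5), and using $2+2\sqrt{2n\Lambda}\le C\Lambda\sqrt n$, proves the lemma. ∎

### 4.5 Proof of (1)

In an epoch $E$, the planned block lengths are distinct powers of two, each at most $|E|$. Their square roots sum to at most
$$3.5\sqrt{|E|}\le3.5\sum_i\sqrt{|I_i\cap E|}.$$
The epoch has at most $H$ blocks, so $\sum_{Q\subseteq E}\sqrt{|I_i\cap Q|}\le\sqrt{H|I_i\cap E|}$. By Lemma 10, the regret on $E$ is at most $25C\Lambda\sum_i\sqrt{|I_i\cap E|}$.

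By Lemma 9, $\sum_E\sqrt{|I_i\cap E|}\le\sqrt{2|I_i|}$. Therefore
$$R_T\le36\,C\Lambda\sum_i\sqrt{|I_i|},$$
which is (1).

### 4.6 Proof of (2)

Partition $[T]$ greedily from the left into maximal quiet intervals $I_1,\dots,I_N$. For $i<N$, let $I_i^+$ be $I_i$ together with the next round. It is not quiet, so $V_2(I_i^+)>\kappa/(2|I_i|)$. It follows that
$$V_p(I_i^+)\ge\big(\kappa/(2|I_i|)\big)^{p/2}.$$
For $0<p\le2$ this uses $V_p\ge V_2^{p/2}$. For $p=0$ it says that the path is not constant on $I_i^+$.

The intervals $I_i^+$ overlap only at endpoints, so $\sum_{i<N}V_p(I_i^+)\le V_p$. If $N\ge2$, Jensen's inequality and $\sum_i|I_i|\le T$ give
$$V_p\ge(N-1)\Big(\frac{\kappa(N-1)}{2T}\Big)^{p/2}.$$
Hence, for every $N\ge1$,
$$\sqrt{N-1}\le\big(V_p(2T/\kappa)^{p/2}\big)^{1/(p+2)}.$$
Finally,
$$\sum_i\sqrt{\kappa|I_i|}\le\sqrt{\kappa NT}\le\sqrt{\kappa T}+2^{1/4}\big(\kappa V_pT^{p+1}\big)^{1/(p+2)}.$$
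Together with (1), this proves Theorem 1. ∎

## 5. Lower bounds

### Proof of Theorem 3

Let $M=\lceil8R_0\rceil\le T$. Split $[T]$ into $M$ segments, each of length at least $\lfloor T/M\rfloor\ge T/(2M)$.

In each segment, offer $A_t=\{0,1\}$ until action 1 has been played once. Offer $A_t=\{0\}$ for the rest of that segment. Action 0 gives reward 0. Action 1 gives a reward in $\{-1,1\}$ with mean $\theta_t$, so the noise is 1-sub-Gaussian.

We compare two ways of choosing the parameter.

- *Constant path.* $\theta_t=-1/4$ for all $t$.
- *Random path.* Before play, each segment independently receives the value $1/2$ with probability $1/4$, and $-1/2$ otherwise.

Every realization of the random path has $S=P\le M-1\le8R_0$.

Action 1 is played at most once per segment. In both cases its reward, given the observed past, equals $+1$ with probability $3/8$. So the observed history has the same law in the two cases.

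Under the constant path, each play of action 1 costs $1/4$. The expected number of plays is therefore at most $4R_0\le M/2$. Hence, in both cases, the expected number of segments with no play of action 1 is at least $M/2$.

Under the random path, nothing observed before action 1 is played in a segment depends on that segment's value. So the event that it is never played there is independent of that value. If this event occurs and the value is $1/2$, every round of the segment costs $1/2$. Therefore
$$\mathbb ER_T\ge\frac M2\cdot\frac14\cdot\frac12\cdot\frac T{2M}=\frac T{32}.$$
Some fixed realization of the path has expected regret at least this large. ∎

### Proof of Proposition 4

We use two stationary lower bounds for $n$ rounds with $N(0,1)$ noise.

- On the unit ball with $d\le2n$, every policy has regret at least $d\sqrt n/(16\sqrt3)$ for some $\theta$ with $\|\theta\|^2=d^2/(48n)$ [13, Theorem 24.2].
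- On the standard basis with $n\ge d-1\ge1$, every policy has regret at least $\sqrt{(d-1)n}/27$ for some $\theta$ with $\|\theta\|^2\le5d/(4n)$ [13, Theorem 15.2 and its proof].

In both cases, for $n\ge2\kappa_0$, regret $c\sqrt{\kappa_0n}$ is forced by a parameter with $\|\theta\|^2\le2\kappa_0/n\le1$.

Take an integer $n\in[2\kappa_0,T]$ and $N=\lfloor T/n\rfloor$ consecutive segments of length $n$. Choose their parameters in order. Once the earlier parameters are fixed, the algorithm acts on the next segment as a randomized $n$-round policy. Choose a hard parameter for that policy. Keep the last parameter on any leftover rounds.

This gives a deterministic path with
$$\mathbb ER_T\ge cT\sqrt{\kappa_0/n},\qquad V_p\le(N-1)(8\kappa_0/n)^{p/2}.$$
We have $V_p\le\nu$ if $n=T$, or if $n\ge n_0:=(8T\kappa_0^{p/2}/\nu)^{2/(p+2)}$, where $n_0=\infty$ for $\nu=0$. The choice $n=\min\{T,\max\{2\kappa_0,\lceil n_0\rceil\}\}$ gives the stated bound. ∎
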